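\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KR}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\lra}{\longrightarrow}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Conformal Threefolds and Hodge Bundles]{Holomorphic Conformal Threefolds and Systems of Hodge Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

A holomorphic conformal structure gives a complex manifold the infinitesimal geometry of a hyperquadric (see \S 1). Kobayashi and Ochiai determined the compact surfaces and the compact K\"ahler--Einstein manifolds with such a structure \cite{KO82}. Projective threefolds were classified by Jahnke and Radloff \cite{JR}. We give a short proof of their result:

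\vspace{0.2cm}

\noindent {\bf Theorem. }{\em A projective threefold with a holomorphic conformal structure is
\begin{enumerate}
  \item the hyperquadric $Q_3$, or
  \item a quotient $A/G$ of an abelian threefold by a finite group acting freely, or
  \item a threefold whose universal cover is the Lie ball $\D^{IV}_3$.
\end{enumerate}
Conversely, the manifolds in {\rm (1)} and {\rm (3)} carry such a structure. A quotient $A/G$ carries one if and only if the linear part of $G$ preserves a nondegenerate quadratic form up to scalars.}

\vspace{0.2cm}

\noindent The condition on $G$ is not automatic; it is made explicit in \cite[\S 3]{JR2}. The proof identifies the conformal structure along with the manifold, so we also recover from \cite{JR}:

\vspace{0.2cm}

\noindent {\bf Corollary. }{\em Every holomorphic conformal structure on a projective threefold is locally isomorphic to the standard one on $Q_3$.}

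\vspace{0.2cm}

The proof in \cite{JR} starts from a theorem of Ye \cite{Ye} and the abundance theorem for threefolds, and examines the Iitaka fibration in each Kodaira dimension. Threefolds of general type are handled by the K\"ahler--Einstein classification. Kodaira dimensions one and two require results on degenerate fibres, Arakelov type inequalities and a ramified base change. The later paper \cite{JR2}, which treats all dimensions but assumes flatness, also goes through the Iitaka fibration.

Our proof uses none of these results, and the Kodaira dimension plays no role in it. If $K_M$ is not nef, or is numerically trivial, the claim follows in a few lines from classical theorems. In all other cases we show that the rank five Higgs bundle
\[N \oplus (T_M \otimes N) \oplus N^{-1}, \qquad N^3 \simeq K_M,\]
is stable. Simpson's theorem then provides a flat connection, and its period map identifies the universal cover of $M$ with $\D^{IV}_3$. The main observation is that in dimension three stability only asks that line bundles in $T_M$ have negative degree. Miyaoka's theorem gives degree $\le 0$, and degree zero is excluded by an elementary argument.

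Uniformization by systems of Hodge bundles is due to Simpson \cite[\S 9]{Si88}, and \S 3 follows his method. It was worked out for the classical domains, with $K_M$ ample, by Patel \cite{Pa} and by Graf and Patel \cite{GP}. For related uses of Higgs bundles on minimal varieties see \cite{GKPT}, \cite{Mu}. In the degree zero case we reprove a special case of a splitting theorem of Loray, Pereira and Touzet \cite[\S 5]{LPT} and combine it with a lemma of Beauville \cite{Be}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

A threefold is a connected complex projective manifold of dimension three. On a threefold $M$ we fix an ample divisor $H$ and put $\deg {\mathcal F} = c_1({\mathcal F}) \cdot H^2$. We use the Hodge index theorem in the following form. For a line bundle $B$,
\begin{equation} \label{index}
  B \cdot H^2 = 0 \ \mbox{ and } \ B^2 \cdot H \ge 0 \quad \Longrightarrow \quad c_1(B) = 0 \ \mbox{ in } H^2(M, \KR).
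\end{equation}

\subsection{The Hyperquadric and the Lie Ball}
Let $q$ be a symmetric bilinear form of signature $(3,2)$ on $\KR^5$, extended to $\KC^5$, and let $Q_3 \subset \PN_4$ be given by $q(z,z) = 0$. The open subset
\[{\mathcal D} = \{[z] \in Q_3 \mid q(z, \bar z) < 0\}\]
has two components, each a copy of the simply connected domain $\D^{IV}_3$. The group $O(3,2)$ acts transitively on ${\mathcal D}$ with compact stabilizer, so it preserves a Riemannian metric. Its identity component is the group of holomorphic automorphisms of $\D^{IV}_3$ (see for example \cite[\S 1]{JR2}).

\subsection{Holomorphic Conformal Structures}
We use the tensorial definition.

\begin{definition}
A holomorphic conformal structure on $M$ is an everywhere nondegenerate section $g \in H^0(M, S^2\Omega^1_M \otimes L)$, for some line bundle $L$.
\end{definition}

The tangent space of $Q_3$ at $[z]$ is ${\rm Hom}(\KC z, z^{\perp}/\KC z)$. The form induced by $q$ on $z^{\perp}/\KC z$ defines the {\em standard structure} on $Q_3$.

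Let $(M, g)$ be a threefold with a holomorphic conformal structure. Then $T_M \simeq \Omega^1_M \otimes L$, and so $L^3 \simeq K_M^{-2}$. Put
\[N = K_M \otimes L, \qquad V = T_M \otimes N.\]
We obtain
\begin{equation} \label{root}
  N^2 \simeq L^{-1}, \qquad N^3 \simeq K_M, \qquad \det V \simeq \O_M.
\end{equation}
Thus $g$ may also be read as a nondegenerate symmetric form $V \otimes V \to \O_M$, or as a perfect pairing $T_M \otimes V \to N^{-1}$. We keep this notation throughout.

\subsection{Known Results}
We need the following general theorems, together with Theorem~\ref{Simpson} below. None of them concerns conformal structures.

\begin{theorem}[Mori {\cite[Theorems 3.3 and 3.5]{Mo}}] \label{Mori}
Let $X$ be a threefold such that $K_X$ is not nef. Then $X$ contains a curve $C$ with $-K_X \cdot C \in \{1,2\}$, or $X$ maps onto a curve with a del Pezzo surface as general fibre, or $-K_X$ is ample.
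\end{theorem}

\begin{theorem}[Kobayashi--Ochiai \cite{KO73}] \label{KO}
A threefold whose anticanonical bundle is the cube of an ample line bundle is isomorphic to $Q_3$.
\end{theorem}

\begin{theorem}[Yau \cite{Yau}, see {\cite[IV.4.15]{Ko}}] \label{Yau}
A threefold $X$ with $c_1(X) = 0$ in $H^2(X, \KR)$ and $c_2(X) \cdot H = 0$ is the quotient of an abelian threefold by a finite group acting freely.
\end{theorem}

\begin{theorem}[Miyaoka {\cite[Corollary 8.6]{Mi}}] \label{Miyaoka}
Let $X$ be a threefold which is not uniruled, and let $F \subset T_X$ be an invertible subsheaf. Then $F \cdot B^2 \le 0$ for every ample divisor $B$ on $X$.
\end{theorem}

The last statement is the rank one case of the generic semipositivity of $\Omega^1_X$. It applies to threefolds with nef canonical bundle and to their blow-ups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Holomorphic Conformal Structures and Hodge Bundles}

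\subsection{Systems of Hodge Bundles}
A {\em system of Hodge bundles} on $M$ is a graded holomorphic vector bundle $E = \bigoplus E^p$ with $\O_M$-linear maps $\theta: E^p \to E^{p-1} \otimes \Omega^1_M$ such that $\theta \wedge \theta = 0$. A system of degree zero is {\em stable} if every graded $\theta$-invariant coherent subsheaf $S$ with $0 < {\rm rk}\, S < {\rm rk}\, E$ has negative degree.

\begin{theorem}[Simpson {\cite[Theorem 1 and \S 8]{Si88}, \cite[\S 1, \S 4]{Si92}}] \label{Simpson}
Let $(E, \theta)$ be a stable system of Hodge bundles on a threefold, with $c_1(E) = 0$ and $c_2(E) \cdot H = 0$. Then there is a hermitian metric $h$ on $E$, unique up to a positive constant, for which the $E^p$ are mutually orthogonal and the connection
\[D = \nabla_h + \theta + \theta^*\]
is flat. Here $\nabla_h$ is the Chern connection and $\theta^*$ is the adjoint of $\theta$.
\end{theorem}

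\subsection{The System of a Conformal Threefold}
To $(M,g)$ we attach
\[E = E^2 \oplus E^1 \oplus E^0 = N \oplus V \oplus N^{-1}, \qquad \theta_X(s, u, t) = \big(0,\, X \otimes s,\, -g(X,u)\big),\]
where $X$ is a tangent vector. The symmetry of $g$ gives $\theta_X\theta_Y = \theta_Y\theta_X$, that is, $\theta \wedge \theta = 0$. Each $\theta_X$ is skew for the nondegenerate symmetric form
\[q\big((s,u,t), (s',u',t')\big) = g(u,u') + st' + s't.\]
By (\ref{root}) we have $c_1(E) = 0$. The vanishing of $c_2(E)$ amounts to the relation $9c_2(M) = 4c_1(M)^2$ of Kobayashi and Ochiai \cite{KO82}. We include the computation.

\begin{proposition} \label{chern}
For every divisor $B$ on $M$,
\[c_2(E) \cdot B = 0 \quad \mbox{and} \quad c_2(M) \cdot B = 4N^2 \cdot B.\]
\end{proposition}

\begin{proof}
A local frame $e$ of $N$ gives a holomorphic metric $g_e(X,Y) = g(X \otimes e, Y \otimes e)$, with holomorphic Levi-Civita connection $\nabla^e$. Since $g_{fe} = f^2g_e$, the usual formula for a conformal change reads
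\[\nabla^{fe} = \nabla^e + \Gamma(df/f), \qquad \Gamma(a)_XY = a(X)Y + a(Y)X - g_e(X,Y)\,a^{\sharp}.\]
Here $a^{\sharp}$ is the vector $g_e$-dual to $a$, so $\Gamma$ does not depend on $e$.

Choose a hermitian metric on $N$. Its connection forms $\alpha^e = \partial \log |e|^2$ satisfy $\alpha^{fe} = \alpha^e + df/f$. Hence the $\nabla^e - \Gamma(\alpha^e)$ glue to a smooth connection on $T_M$. Give $V = T_M \otimes N$ the product connection.

Let $X_i$ be a holomorphic $g_e$-orthonormal frame with dual frame $\xi_i$, and write $\alpha^e = \sum \alpha_i\xi_i$ and $\beta_i = \bar\partial\alpha_i$. In the frame $X_i \otimes e$, the connection matrix of $V$ is $(\alpha_i\xi_j - \alpha_j\xi_i)$ plus a matrix of holomorphic one forms. Its curvature therefore has no $(0,2)$-part, and its $(1,1)$-part is $R_{ij} = \beta_i \wedge \xi_j - \beta_j \wedge \xi_i$. The curvature of $N$ is $\rho = \sum \beta_i \wedge \xi_i$, and
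\[\tr (R \wedge R) = 2\sum\nolimits_{i,j} \beta_i \wedge \xi_j \wedge \beta_j \wedge \xi_i = -2\rho \wedge \rho.\]
Only the $(2,2)$-part of a four form contributes to its product with $B$. So ${\rm ch}_2(V) \cdot B = -N^2 \cdot B$, which means $c_2(V) \cdot B = N^2 \cdot B$. Now use $c_2(E) = c_2(V) - N^2$ and $c_2(M) = c_2(V) + 3N^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stability and Uniformization}

Because $V$ is an orthogonal bundle of rank three, the stability of $(E,\theta)$ can be tested on line bundles.

\begin{lemma} \label{stable}
Suppose that $\deg N > 0$ and that every invertible subsheaf of $T_M$ has negative degree. Then $(E, \theta)$ is stable.
\end{lemma}

\begin{proof}
Let $S = S^2 \oplus S^1 \oplus S^0$ be $\theta$-invariant, of rank between $1$ and $4$. We may assume that $S$ is saturated. If $S^2 \not= 0$, then applying $\theta$ twice shows that $S$ has rank five. If $S^1 \not= 0$, then $S^0 \not= 0$. Hence $S = W \oplus N^{-1}$ with $W \subset V$ saturated, and we have to show $\deg W < \deg N$.

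If $W = 0$ or $W = V$, then $\deg W = 0$. If $W$ has rank one, it is invertible, and the hypothesis applies to $W \otimes N^{-1} \subset T_M$. If $W$ has rank two, then $W^{\perp} \simeq (V/W)^*$ is a saturated rank one subsheaf of $V$ of the same degree as $W$, and we are in the previous case.
\end{proof}

\begin{proposition} \label{ball}
If $(E, \theta)$ is stable, then the universal cover $\tilde M$ is biholomorphic to $\D^{IV}_3$, and $g$ pulls back to the standard structure.
\end{proposition}

\begin{proof}
By Proposition~\ref{chern} and Theorem~\ref{Simpson} we have a metric $h$ and a flat connection $D$ on $E$. We first show that the monodromy lies in $O(3,2)$.

The form $q$ identifies $(E, \theta)$ with the dual system $(E^*, -\theta^t)$, on which the dual metric also yields a flat connection. By uniqueness we can scale $h$ so that $q: E \to E^*$ is an isometry. Then $D$ preserves $q$, and the antilinear map $\sigma$ defined by $h(x,y) = q(x, \sigma y)$ is antiunitary. From
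\[q(\sigma y, \sigma^2x) = h(\sigma y, \sigma x) = h(x,y) = q(\sigma y, x)\]
we get $\sigma^2 = \id$. Since the grading is $h$-orthogonal, $\sigma$ preserves $V$ and exchanges $N$ and $N^{-1}$. Let $\epsilon$ be $+1$ on $V$ and $-1$ on $N \oplus N^{-1}$. Then $\bar y := \sigma\epsilon y$ is an antilinear involution of $E$, and
\[q(x, \bar y) = h(x, \epsilon y)\]
is a hermitian form of signature $(3,2)$, negative on $N$. This form is $D$-parallel, because $\epsilon$ commutes with $\nabla_h$ and anticommutes with the selfadjoint $\theta + \theta^*$. So the involution is $D$-parallel too. Flat sections therefore identify the pull-back of $E$ to $\tilde M$ with $\tilde M \times \KC^5$, where $\KC^5$ carries a form $q$ and a conjugation as in \S 1.1, and $\pi_1(M)$ acts through $O(3,2)$.

The line $N$ is $q$-isotropic and negative, so it defines an equivariant map
\[\varphi: \tilde M \lra {\mathcal D}, \qquad x \mapsto N_x.\]
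Let $s$ be a local holomorphic frame of $N$. As $\theta^*s = 0$, the form $Ds = \nabla_hs + \theta s$ has type $(1,0)$. Hence $\varphi$ is holomorphic, and $d\varphi(X)$ sends $s$ to $X \otimes s \in V \simeq N^{\perp}/N$. This shows that $\varphi$ is a local biholomorphism which pulls the standard structure back to $g$.

The pull-back of the invariant Riemannian metric of ${\mathcal D}$ descends to the compact manifold $M$, so it is complete. Then $\varphi$ is a covering map onto a component of ${\mathcal D}$. This component is simply connected, and $\varphi$ is an isomorphism onto it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the Main Theorem}

Let $(M,g)$ be a threefold with a holomorphic conformal structure. If $K_M$ is not nef, then $M \simeq Q_3$ by Proposition~\ref{notnef} below. If $K_M$ is nef of degree zero, then $c_1(M) = 0$ by (\ref{index}), so $c_2(M) \cdot H = 0$ by Proposition~\ref{chern}, and $M \simeq A/G$ by Theorem~\ref{Yau}. If $K_M$ is nef of positive degree, then $(E,\theta)$ is stable by Proposition~\ref{negative} below and Lemma~\ref{stable}, and $\tilde M \simeq \D^{IV}_3$ by Proposition~\ref{ball}. The following two propositions thus complete the classification. The converse is checked in \S 5.

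\subsection{Threefolds which are not Minimal}
This case is known in all dimensions $\ge 3$ by \cite{Ye}. For threefolds it is a matter of divisibility.

\begin{proposition} \label{notnef}
If $K_M$ is not nef, then $M \simeq Q_3$.
\end{proposition}

\begin{proof}
We go through Theorem~\ref{Mori}. By (\ref{root}), $K_M \cdot C$ is divisible by three for every curve $C$. If $S \subset M$ were a del Pezzo surface with trivial normal bundle, then Noether's formula and Proposition~\ref{chern} would give
\[12 = c_1(S)^2 + c_2(S) = (9 + 4)\, N^2 \cdot S,\]
which is impossible. So $K_M^{-1} \simeq (N^{-1})^3$ is ample, and Theorem~\ref{KO} applies.
\end{proof}

\subsection{Line Bundles in the Tangent Bundle}
It remains to see that the conformal structure makes Miyaoka's inequality strict.

\begin{proposition} \label{negative}
If $K_M$ is nef and $\deg N > 0$, then every invertible subsheaf $F \subset T_M$ has negative degree.
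\end{proposition}

\begin{proof}
We may assume that $F$ is saturated. By Theorem~\ref{Miyaoka} we only have to exclude $\deg F = 0$, so assume this. For small rational $t$ of either sign, $H + tF$ is ample, and the same theorem gives
\[0 \ge F \cdot (H + tF)^2 = 2t\, F^2 \cdot H + t^2F^3.\]
Hence $F^2 \cdot H = 0$, and $c_1(F) = 0$ by (\ref{index}). Let $v \in H^0(M, T_M \otimes F^{-1})$ be the inclusion. Then $g(v,v)$ is a section of $N^{-2} \otimes F^{-2}$, which has negative degree. So $g(v,v) = 0$.

\vspace{0.2cm}

\noindent {\em Step 1: $v$ has no zeros.} Suppose $v(p) = 0$. In a suitable holomorphic frame near $p$, the equation $g(v,v) = 0$ reads $xz = y^2$, where $v = (x,y,z)$. The ring of holomorphic germs at $p$ is factorial and its units are squares. Since $F$ is saturated, $x, y, z$ have no common factor, so $x$ and $z$ are coprime. Hence $v = (a^2, ab, b^2)$ for some germs $a, b$, and $v$ vanishes to order at least two at $p$.

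Let $\pi: M' \to M$ be the blow-up of $p$, with exceptional divisor $P$. Write $v = \sum v_j\, \partial/\partial z_j$ in coordinates centered at $p$. In the chart $z_1 = w_1$, $z_j = w_1w_j$ $(j = 2,3)$ of $M'$, the components of $v$ are $v_1$ and $(v_j - w_jv_1)/w_1$. They are all divisible by $w_1$. So $v$ lifts to $M'$ and vanishes along $P$, which gives $\pi^*F \otimes \O_{M'}(P) \subset T_{M'}$. For $m \gg 0$ the divisor $m\pi^*H - P$ is ample, and
\[(\pi^*F + P) \cdot (m\pi^*H - P)^2 = m^2\deg F + P^3 = 1.\]
This contradicts Theorem~\ref{Miyaoka} on $M'$.

\vspace{0.2cm}

\noindent {\em Step 2: $F$ is a direct summand of $T_M$.} We use the familiar device of contracting a K\"ahler form $\omega$ with $v$ (cf.\ \cite{CL}, \cite[\S 5]{LPT}). By Step~1 we have an exact sequence of vector bundles
\[0 \lra (T_M/F)^* \lra \Omega^1_M \lra F^{-1} \lra 0.\]
The image $[\iota_v\omega] \in H^1(M, F^{-1})$ of $[\omega] \in H^1(M, \Omega^1_M)$ is nonzero. Otherwise $[\omega]$ would come from $H^1(M, (T_M/F)^*)$, and $[\omega]^3$ would vanish because $\bigwedge^3 (T_M/F)^* = 0$.

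As $c_1(F) = 0$, the bundle $F$ is unitary flat, with conjugate bundle $F^{-1}$. By Hodge theory,
\[\iota_v\omega = i\bar\eta + \bar\partial u, \qquad 0 \not= \eta \in H^0(M, \Omega^1_M \otimes F),\]
where $u$ is a smooth section of $F^{-1}$. Contracting $\eta \wedge \omega^3 = 0$ with $v$ and using Stokes' theorem, we find
\[\int_M \eta(v)\, \omega^3 = 3\int_M \eta \wedge \iota_v\omega \wedge \omega^2 = 3\int_M i\eta \wedge \bar\eta \wedge \omega^2 > 0.\]
So the holomorphic function $\eta(v)$ is a nonzero constant, and $T_M = F \oplus \ker\eta$.

\vspace{0.2cm}

\noindent {\em Step 3: $c_1(N) = 0$.} Consider the line subbundle
\[G_2 = (\ker\eta)^{\perp} \simeq (T_M/\ker\eta)^* \otimes L \simeq F^{-1} \otimes N^{-2}\]
of $T_M$. At every point $g(F,F) = 0$ and $g(F, G_2) \not= 0$. Hence $F$ and $G_2$ span a rank two subbundle on which $g$ is nondegenerate. If $G_1$ is its orthogonal complement, then by (\ref{root})
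\[T_M = F \oplus G_1 \oplus G_2, \qquad c_1(G_1) = -c_1(N), \qquad c_1(G_2) = -2c_1(N).\]

Now for any splitting $T_M = G \oplus G'$ with $G$ a line bundle, the class $c_1(G) \in H^1(M, \Omega^1_M)$ lies in the summand $H^1(M, G^*)$ \cite[Lemma 3.1]{Be}. Indeed, $\nabla_Xs = {\rm pr}_G[X,s]$, for local sections $X$ of $G'$ and $s$ of $G$, is a holomorphic connection on $G$ in the directions of $G'$. Its connection forms show that the cocycle $d\log f_{\alpha\beta}$ of the transition functions of $G$ restricts to a coboundary on $G'$.

So $c_1(N)$ lies in both $H^1(M, G_1^*)$ and $H^1(M, G_2^*)$. These are different summands of $H^1(M, \Omega^1_M)$, hence $c_1(N) = 0$. This contradicts $\deg N > 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence and Flatness}

We finish by describing the conformal structures on the manifolds in the list.

\begin{proof}[Proof of the converse and of the Corollary]
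The standard structure on $\D^{IV}_3$ is invariant under all holomorphic automorphisms, so it descends to every manifold of type (3). Such a manifold has ample canonical bundle. By \S 4, Proposition~\ref{ball} applies to each of its conformal structures and shows that it is locally standard.

The quadric carries the standard structure. Let $g$ be any conformal structure on $Q_3$. Then $L \simeq \O(2)$ by (\ref{root}). For a line $\ell \subset Q_3$, the restriction of $g$ to $T_{\ell}$ is a section of $\O_{\ell}(-2)$, hence zero. The lines through a point fill the standard null cone, so $g$ is proportional to the standard structure.

Finally, let $g$ be a conformal structure on $A/G$. The pull-back $L_A$ of $L$ to $A$ is torsion by (\ref{root}), and $S^2\Omega^1_A \otimes L_A \simeq L_A^{\oplus 6}$ has a nonzero section. So $L_A$ is trivial, and $g$ pulls back to a constant nondegenerate form which $G$ preserves up to scalars. Conversely, any such form descends to a conformal structure on $A/G$. It is locally standard, since the standard structure is $dz_1^2 + dz_2^2 + dz_3^2$ in a stereographic chart $\KC^3 \subset Q_3$.
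\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{GKPT}

\bibitem[Be]{Be} A. Beauville, {\em Complex manifolds with split tangent bundle}, in: Complex analysis and algebraic geometry, de Gruyter, 2000, 61--70; arXiv:math/9809033.

\bibitem[CL]{CL} J. B. Carrell, D. I. Lieberman, {\em Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973), 303--309.

\bibitem[GP]{GP} P. Graf, A. Patel, {\em Uniformization of klt pairs by bounded symmetric domains}, arXiv:2410.12753.

\bibitem[GKPT]{GKPT} D. Greb, S. Kebekus, Th. Peternell, B. Taji, {\em The Miyaoka--Yau inequality and uniformisation of canonical models}, arXiv:1511.08822.

\bibitem[JR]{JR} P. Jahnke, I. Radloff, {\em Projective threefolds with holomorphic conformal structure}, arXiv:math/0406113.

\bibitem[JR2]{JR2} P. Jahnke, I. Radloff, {\em Projective manifolds modeled after hyperquadrics}, arXiv:1502.07843.

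\bibitem[Ko]{Ko} S. Kobayashi, {\em Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[KO73]{KO73} S. Kobayashi, T. Ochiai, {\em Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem[KO82]{KO82} S. Kobayashi, T. Ochiai, {\em Holomorphic structures modeled after hyperquadrics}, T\^ohoku Math. J. 34 (1982), 587--629.

\bibitem[LPT]{LPT} F. Loray, J. V. Pereira, F. Touzet, {\em Singular foliations with trivial canonical class}, Invent. Math. 213 (2018), 1327--1380; arXiv:1107.1538.

\bibitem[Mi]{Mi} Y. Miyaoka, {\em Deformations of a morphism along a foliation and applications}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 245--268.

\bibitem[Mo]{Mo} S. Mori, {\em Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.

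\bibitem[M\"u]{Mu} N. M\"uller, {\em Inequalities of Miyaoka--Yau type \& uniformisation of varieties of intermediate Kodaira dimension}, arXiv:2601.15138.

\bibitem[Pa]{Pa} A. Patel, {\em Uniformization of complex projective klt varieties by bounded symmetric domains}, arXiv:2301.07591.

\bibitem[Si88]{Si88} C. T. Simpson, {\em Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem[Si92]{Si92} C. T. Simpson, {\em Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem[Yau]{Yau} S.-T. Yau, {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem[Ye]{Ye} Y.-G. Ye, {\em Extremal rays and null geodesics on a complex conformal manifold}, Internat. J. Math. 5 (1994), 141--168.

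\end{thebibliography}

\end{document}
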